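# Reconstructing binary formation histories and time delays from gravitational wave clustering

Claude

*Autonomous unpublished manuscript*

## Abstract

The merger rate of binary black holes is the convolution of a formation history with a time-delay distribution, and it cannot determine both. Recent simulations show that the clustering bias of the mergers separates a few preselected models. In this work, we solve the underlying inverse problem analytically. The only astrophysical input needed for a single formation channel is the bias of the sites where binaries are born. First, we prove that if the Lagrangian bias of these sites is strictly monotone in time, then under a mild regularity condition the merger rate and the gravitational wave bias determine both the formation history and the time-delay distribution, with no parametrization of either. Second, we show that the direction of this evolution decides whether longer delays raise or lower the bias. We also derive a sum rule that turns the bias at one redshift into bounds on the delay distribution, for any formation history and any number of channels. Finally, for two channels with known and distinct birth sites, we prove that both delay distributions are determined and that the two merger rates depend stably on the data. The same separation is impossible for three channels.

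## 1 Introduction

Next-generation gravitational wave (GW) observatories will follow binary black hole (BBH) mergers over most of cosmic history. What they record, however, is when binaries merge, whereas formation models predict when binaries are born and how long they survive. Early formation with long delays and late formation with short delays can give exactly the same merger rate.

Analyses of the rate must therefore fix or parametrize part of the problem. Refs. [1–4] adopt parametric families. Ref. [5] recovers the formation history non-parametrically once a delay distribution is chosen, and excludes distributions that would require a negative formation rate. Star-formation histories of individual hosts give additional information [6], but BBH hosts are generally not identified.

Clustering offers another handle, since the delay affects where mergers take place [7]. The GW bias has been modeled with halo occupation distributions, galaxy catalogs and hydrodynamical simulations [8–11], and its measurement in redshift bins has been forecast [12]. Ref. [13] studied the effect of delays on the GW–galaxy cross-correlation, and Ref. [14] infers host types from galaxy counts in the localization volumes.

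The work closest to ours is that of Bellomo et al. [15], who proposed the bias as a "second clock". With simulated catalogs, they forecast that a delay distribution $p\propto\tau^{-1}$ can be distinguished from other power laws, even at fixed merger rate. They also forecast the sensitivity to the mixing fraction of two fully specified channels. These results compare members of one-parameter families. They leave open a more basic question: *do the rate and the bias determine the population, or do other degeneracies appear once its functional form is free?*

In this work, we answer this question in both scenarios of Ref. [15]. In the model-agnostic scenario, we replace the comparison of five exponents by a uniqueness theorem for two unknown functions. In the two-channel scenario, we replace the single mixing fraction by two free functions of the delay. We also give bounds that need the bias at only one redshift. Our starting point is the known evolution of the bias of conserved tracers [16–19]. To our knowledge, the four results that we derive from it are new. The treatment is analytical throughout, and the few numbers quoted are evaluations of closed formulas.

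Section 2 relates the GW bias to the bias of the birth sites. Section 3 presents the results, and section 4 discusses their scope. Appendices A–D contain the proofs.

## 2 Gravitational wave bias

### 2.1 From formation to merger

Let $t\in[0,T]$ be cosmic time, with $T$ the present age, and let $D(t)$ be the linear growth factor, with $D(T)=1$. We take as observables the selection-corrected comoving merger rate $R(t)$ and the linear bias $b_{\rm GW}(t)$. The latter is measured through the density term of the cross-spectrum with galaxies, $C_\ell^{\rm gal,GW}\simeq b_{\rm gal}b_{\rm GW}C_\ell^{\rm mm}$.

We group binaries into cohorts with birth time $u$ and label $\lambda$, which collects the channel, the metallicity, the host mass and any other relevant property. A cohort has formation rate $S(u,\lambda)$, bias at birth $b_f(u,\lambda)$, and delay distribution $p(\tau|u,\lambda)$. We make three assumptions:

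1. The scales of interest are linear, and growth is scale independent.
2. On these scales binaries move with the matter. Natal kicks and ejections from clusters affect only much smaller scales.
3. At given $(u,\lambda)$, the delay is independent of the large-scale density.

If merged binaries are counted through their remnants, each cohort is conserved. Its overdensity $\delta_c$ then obeys the same linear continuity equation as the matter overdensity $\delta_m$, so that $\partial_t(\delta_c-\delta_m)=0$. With the initial condition $\delta_c(u)=b_f\,\delta_m(u)$, we obtain the standard relation [16–19]

$$
\delta_c(t)=\left[1+\frac{\beta(u,\lambda)}{D(t)}\right]\delta_m(t),\qquad \beta(u,\lambda)\equiv\big[b_f(u,\lambda)-1\big]D(u).\tag{2.1}
$$

The Lagrangian bias $\beta$ is fixed at birth. Later growth and mergers of the host halos do not change it.

Each cohort contributes $S\,p\,(1+\delta_c)$ to the local merger rate. Define

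$$
B(t)\equiv\big[b_{\rm GW}(t)-1\big]D(t),\qquad Q(t)\equiv R(t)B(t).\tag{2.2}
$$

Summing over cohorts at zeroth and first order in $\delta_m$ gives

$$
\begin{aligned}
R(t)&=\int d\lambda\int_0^t du\,S(u,\lambda)\,p(t-u|u,\lambda),\\
Q(t)&=\int d\lambda\int_0^t du\,\beta(u,\lambda)\,S(u,\lambda)\,p(t-u|u,\lambda).
\end{aligned}\tag{2.3}
$$

Thus $B(t)$ is the mean of $\beta$ over the binaries that merge at time $t$.

### 2.2 The role of the birth sites

In the model-agnostic scenario, all cohorts share one delay distribution. Let $S(u)$ be the total formation rate and $\beta(u)$ the formation-weighted mean of $\beta(u,\lambda)$. Equation (2.3) becomes

$$
R=p*S,\qquad Q=p*(\beta S),\tag{2.4}
$$

where $(f*g)(t)=\int_0^t f(t-u)g(u)\,du$.

Some knowledge of $\beta$ is indispensable, because any data can be fitted by zero delay with $S=R$ and $\beta=B$. We therefore treat $\beta$ as given. This requires only the relative weights of the birth sites at each epoch, and leaves $S(u)$ free. Ref. [15] makes the same assumption when it assigns hosts through a relation between star-formation rate and halo mass. If binary formation follows star formation at each epoch, $b_f$ is the star-formation-weighted bias, which tomography of the cosmic infrared background constrains [20].

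To set the scale, we use the galaxy bias $0.53+1.59z-0.08z^2$ of Ref. [15] as a rough stand-in for $b_f$. At $z=0,1,2$ we have $t\simeq13.8,\,5.9,\,3.3$ Gyr and $D\simeq1,\,0.61,\,0.42$, so $\beta\simeq-0.47,\,0.63,\,1.00$. Over this range $\beta$ falls almost linearly in time, at a rate $\kappa\simeq0.14\ {\rm Gyr}^{-1}$. No proof below uses this estimate.

## 3 Reconstructing binary formation channels

### 3.1 Model-agnostic scenario

By a *model* we mean a pair $(S,p)$ of finite non-negative measures on $[0,T]$, so that bursts and fixed delays are allowed. Let $t_0$ and $\tau_0$ be the lower ends of their supports, i.e., the onset of formation and the minimum delay. We assume $t_0+\tau_0<T$.

Two limitations are unavoidable. Binaries that have not yet merged are not counted, so $(S,p)$ and $(cS,p/c)$ are equivalent. Moreover, births after $T-\tau_0$ and delays above $T-t_0$ have produced no mergers. Our main result is that no other degeneracy survives. Throughout, "smooth" means $C^\infty$.

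**Result 1 (joint reconstruction).** *Let $\beta$ be continuous and strictly monotone. Let two models $(S,p)$ and $(\tilde S,\tilde p)$ give the same $R$ and $Q$ on $[0,T)$. Then they have the same $t_0$ and $\tau_0$. Suppose also that one of the following holds.*

*(i) On some interval $[t_0,t_0+\eta]$, however short, $S(t)=(t-t_0)^{a-1}s(t)$ with $a>0$, where $s$ and $\beta$ are smooth, $s(t_0)>0$ and $\beta'(t_0)\neq0$.*

*(ii) $S$ and $\tilde S$ have densities, $S>0$ on $(t_0,T)$, and this interval splits into finitely many intervals on each of which $\tilde S/S$ is monotone.*

*Then there is a constant $c>0$ such that*

$$
\tilde S=cS\ \text{ on }[t_0,T-\tau_0),\qquad \tilde p=p/c\ \text{ on }[\tau_0,T-t_0).\tag{3.1}
$$

The proof is in appendix B. Neither case restricts the delay distributions. Case (i) asks only that the true formation rate switch on as a step or as a power of time. Its later behavior and the entire competing model are arbitrary. Case (ii) covers other onsets, such as $e^{-1/t}$. It holds for any two positive histories defined piecewise by formulas built from powers, exponentials and logarithms, since such functions are piecewise monotone [21].

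Some hypothesis on $\beta$ is necessary. If $\beta$ is constant, $Q=\beta R$ contains no new information. More generally, a continuous $\beta$ that is not strictly monotone has $\beta(t_1)=\beta(t_2)$ for some $t_1<t_2$. A burst at $t_1$ with delay $t_2-t_1$ is then indistinguishable from a burst at $t_2$ with no delay.

When the smoothness in (i) extends over the whole range, the proof gives an explicit inversion. Shift the origins so that $t_0=\tau_0=0$, and define $\phi=|\beta-\beta(0)|$ and $\Phi=|Q-\beta(0)R|$. The bilinear system (2.4) then reduces to three linear equations,

$$
R*k=\Phi,\qquad \phi\,S=k*S,\qquad S*p=R.\tag{3.2}
$$

The first gives an auxiliary kernel $k$ from the data alone. The second gives $S$ through the convergent series (B.6). The third is the deconvolution studied in Ref. [5], with the previously assumed factor now measured.

As an example, take $S\propto t^{a-1}e^{-t/t_*}$, $p\propto\tau^{m-1}e^{-\tau/t_*}$ and $\beta=\beta(0)-\kappa t$. Then

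$$
R\propto t^{a+m-1}e^{-t/t_*},\qquad B=\beta(0)-\frac{a}{a+m}\,\kappa t,\qquad k=a\kappa\,e^{-t/t_*}.\tag{3.3}
$$

The rate fixes only the sum $a+m$, and the bias splits it between formation and delay.

### 3.2 Single-redshift measurements

Result 1 uses the bias at all epochs. We now ask what follows from the rate together with the bias at a single epoch.

Ref. [15] found numerically that longer delays raise the bias, and attributed the effect to the growth of the host halos. At fixed merger rate this is far from obvious, since changing $p$ also changes $S$ through a deconvolution.

**Result 2 (ordering).** *Consider equation (2.4), with formation rates that have densities. Let $p_1$ and $p_2$ vanish below $\tau_0$ and be positive and $C^1$ on $[\tau_0,T]$, with $(p_2/p_1)'>0$. Suppose that either*

*(a) the two models have the same formation rate, or*

*(b) they have the same merger rate and $\ln p_1$ is convex on $[\tau_0,T]$.*

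*If $\beta$ is continuous and strictly decreasing, then $b_{{\rm GW},2}(t)>b_{{\rm GW},1}(t)$ for every $t\in(t_0+\tau_0,T)$. If it is strictly increasing, the inequality is reversed.*

The proof is in appendix C. The hypotheses cover all power laws $p\propto\tau^\alpha$ with $\alpha\le0$ and a common cutoff $\tau_0>0$. Hence, for any merger rate and with $S$ free, the bias at one redshift determines $\alpha$ uniquely.

The trend found in Ref. [15] therefore holds for every rate history when $\beta$ decreases, but it is not universal. If the birth sites have a constant bias $b_f>1$, then $\beta=(b_f-1)D$ increases. Longer delays then *lower* the GW bias, even though the hosts grow.

To quantify the effect, we return to the general equation (2.3). It allows any number of channels, with delay densities that depend on metallicity and birth time. Let $\bar\tau(t)$ be the mean delay of the binaries merging at $t$, and $F(\tau|u,\lambda)$ the cumulative delay distribution. Define

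$$
N(t)\equiv\int_0^tR(t')\,dt',\qquad \Lambda(t)\equiv\frac{R(t)\,\bar\tau(t)}{N(t)},\tag{3.4}
$$

at a time when $R$ and $N$ are positive.

**Result 3 (sum rule).** *Suppose that for $u\le t$ we have $|\beta(u,\lambda)-\bar\beta(u)|\le\epsilon$, where $0<\kappa_-\le-\bar\beta'\le\kappa_+$. Then*

$$
\frac{R}{N}\,\frac{B-\bar\beta-\epsilon}{\kappa_+}\le\Lambda\le\frac{R}{N}\,\frac{B-\bar\beta+\epsilon}{\kappa_-},\tag{3.5}
$$

*with all functions evaluated at $t$. For every formation history,*

$$
\Lambda(t)=\left\langle\frac{\partial\ln F}{\partial\ln\tau}\bigg|_{\tau=t-u}\right\rangle,\tag{3.6}
$$

*where the average is over all binaries that merged before $t$. In particular:*

*(a) Let $x$ be the fraction of these mergers that comes from cohorts with $p(\tau)/\tau^\alpha$ non-decreasing on $(0,t]$, for some fixed $\alpha>-1$. Then $x\le\Lambda/(\alpha+1)$.*

*(b) If all cohorts have $p\propto\tau^\alpha$ on $[\tau_0,T]$ and $p=0$ below $\tau_0>0$, then for any $t'\in(t+\tau_0,T]$*

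$$
\alpha+1+e(t)\le\Lambda(t)\le\alpha+1+e(t'-t)\,\frac{N(t')}{N(t)},\qquad e(\tau)\equiv\frac{\alpha+1}{(\tau/\tau_0)^{\alpha+1}-1},\tag{3.7}
$$

*with $e(\tau)=1/\ln(\tau/\tau_0)$ for $\alpha=-1$.*

The proof is also in appendix C. These bounds involve no derivative or deconvolution of the GW data. Cohorts with the same delay distribution can be combined, so $\epsilon$ measures only the spread of $\beta$ between groups with different delays. In the model-agnostic scenario, $\epsilon=0$.

In that scenario, for linear $\beta$, $\alpha>-1$ and $\tau_0\to0$, the bounds collapse to a closed formula in which the formation history does not appear:

$$
\alpha+1=\frac{D(t)R(t)}{\kappa N(t)}\,\big[b_{\rm GW}(t)-b_f(t)\big].\tag{3.8}
$$

Table 1 evaluates equation (3.7) for the five exponents of Ref. [15]. The interval for the fiducial value $\alpha=-1$ is disjoint from the other four.

| $\alpha$ | $-2$ | $-1.5$ | $-1$ | $-0.5$ | $0$ |
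|---|---|---|---|---|---|
| Lower bound on $\Lambda$ | 0.000 | 0.009 | 0.124 | 0.509 | 1.000 |
| Upper bound on $\Lambda$ | 0.105 | 0.088 | 0.200 | 0.538 | 1.005 |

**Table 1.** Bounds (3.7), rounded outward, for $\tau_0=2$ Myr, $t=6$ Gyr ($z\simeq1$) and $t'=6.5$ Gyr. They hold for every formation history whose merger rate satisfies $N(t')/N(t)\le1.1$. This is the case, for instance, if $N/R\ge5$ Gyr at $t$ and $R$ does not rise between $t$ and $t'$.

For a linear $\beta$ with $\kappa=0.14\ {\rm Gyr}^{-1}$, $D=0.61$ and $N/R=5$ Gyr, a change $\Delta\Lambda$ at fixed merger rate corresponds to $\Delta b_{\rm GW}\simeq1.15\,\Delta\Lambda$. The fiducial model then differs in bias by at least $0.35$ from $\alpha=-0.5$, and by at least $0.04$ from $\alpha=-1.5$.

Part (a) limits slow channels in an arbitrary mixture. For example, a channel with $\alpha=-0.35$, the value quoted for stable mass transfer in Ref. [5], can have produced at most a fraction $\Lambda/0.65$ of past mergers.

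### 3.3 Multi-population scenario

Consider now two channels $c=1,2$, such as isolated binaries and globular clusters. As in Ref. [15], each has a given formation rate $S_c(u,\lambda)$, given birth sites, and a template $p_c(\tau|u,\lambda)$ that may depend on metallicity. We let the true delay distribution, including the merger efficiency, be $w_c(\tau)\,p_c(\tau|u,\lambda)$, with $w_c\ge0$ an unknown function. The test of Ref. [15] is the special case of constants, $w_1=f_{\rm IB}$ and $w_2=1-f_{\rm IB}$.

We measure time from the onset of star formation, taken to be common to both channels, and write

$$
\int d\lambda\,S_c(u,\lambda)\,p_c(\tau|u,\lambda)=u^{a_c-1}h_c(u,\tau)\,\pi_c(\tau),\qquad a_c>0.\tag{3.9}
$$

Let $\beta_c(u,\tau)$ be the mean Lagrangian bias under the weight $S_cp_c$. We call the channel *regular* if $h_c$ and $\beta_c$ are smooth on the triangle $u,\tau\ge0$, $u+\tau\le T$, and $h_c(0,\tau)>0$. Cutoffs and other sharp features common to the channel are placed in $\pi_c$. The unknowns are the integrable functions $\mu_c=w_c\pi_c$. The data are $R=\sum_cR_c$ and $Q=\sum_cQ_c$, with

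$$
\begin{pmatrix}R_c(t)\\Q_c(t)\end{pmatrix}=\int_0^td\tau\,(t-\tau)^{a_c-1}h_c(t-\tau,\tau)\begin{pmatrix}1\\ \beta_c(t-\tau,\tau)\end{pmatrix}\mu_c(\tau).\tag{3.10}
$$

**Result 4 (separation of channels).** *Let two regular channels satisfy $\beta_1(0,\tau)\ne\beta_2(0,\tau)$ for all $\tau\in[0,T]$.*

*(a) The data determine $\mu_1$ and $\mu_2$, and hence the branching fraction $R_1/R$ as a function of redshift. There is a constant $C$, depending only on the templates and on $T$, such that the differences between any two solutions obey*

$$
\int_0^t\big(|\Delta R_1|+|\Delta R_2|\big)\,dt'\le C\int_0^t\big(|\Delta R|+|\Delta Q|\big)\,dt'\qquad\text{for all }t\le T.\tag{3.11}
$$

*(b) Add a third regular channel. Suppose that on some interval $[\tau_*,T]$, with $0<\tau_*<T$, the functions $\mu_1$, $\mu_2$ and $\pi_3$ are bounded below by a positive constant. Then infinitely many non-negative triples $(\mu_1,\mu_2,\mu_3)$, with different $R_3$, give exactly the same data.*

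The proof is in appendix D. The hypothesis says that the earliest birth sites of the two channels cluster differently. Under it, an error in the shapes $w_c(\tau)$ cannot exactly imitate a change in the branching fraction, a possibility that fixed templates cannot exclude. Our bound on $C$ grows as the two onset biases approach each other. Part (b) shows that two is the largest number of channels that can be separated in this way, although Result 3 continues to hold for more.

## 4 Outlook and conclusions

The merger rate and the GW bias are two convolutions with the same delay distribution. We used this structure to show that, given the bias of the birth sites, they determine two free functions. These can be the formation history and delay distribution of one channel, or the delay distributions of two channels. We also found the condition that sets the sign of the response of the bias to delays, and a sum rule that needs the bias at only one redshift.

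The results have different practical reach. Result 1 concerns exact data extending back to the onset of formation, whereas the forecasts of Ref. [15] stop at $z\simeq3$. We have not proved a noise bound for it, and the deconvolutions in equation (3.2) will need regularization. Result 4 is stable, but it also uses early-time data, and we have not checked its hypotheses against specific population-synthesis templates. Results 2 and 3 need no GW clustering measurement at high redshift, and are the most directly applicable. Results 1 and 2 assume one delay distribution for all environments, while Results 3 and 4 do not. We have not produced a new signal-to-noise forecast.

In every case the required input includes $\beta$, which GW data alone cannot supply. Measuring the clustering of star formation, split by metallicity and environment, is therefore the natural next step toward applying these results.

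## A Convolution tools

We use two classical facts.

**Cancellation.** Let $f$ and $g$ be finite signed measures on $[0,L]$, with $0$ in the support of $f$. If $f*g=0$ on $[0,L)$, then $g=0$ on $[0,L)$. This follows from Titchmarsh's theorem, $\inf{\rm supp}(f*g)=\inf{\rm supp}f+\inf{\rm supp}\,g$, which holds for compactly supported distributions [22].

**Volterra equations of the second kind.** Let $K$ be continuous on $0\le t'\le t\le L$. The scalar or vector equation $y(t)=f(t)+\int_0^tK(t,t')y(t')\,dt'$ has a unique integrable solution for each integrable $f$, given by the Neumann series [23]. The solution is continuous if $f$ is. Repeated differentiation shows that it is smooth if $f$ and $K$ are.

We also need a factorization of power-law onsets. Let $g_a(t)=t^{a-1}/\Gamma(a)$, so that $g_a*g_b=g_{a+b}$, and let $\delta$ be the unit mass at $0$.

**Lemma.** *If $a>0$ and $h$ is smooth on $[0,L]$, there is a smooth function $r$ such that*

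$$
t^{a-1}h(t)=g_a*\big[\Gamma(a)h(0)\,\delta+r\big],\qquad r(0)=\Gamma(a+1)h'(0).\tag{A.1}
$$

*If $h$ depends smoothly on a parameter, so does $r$.*

*Proof.* Fix an integer $n>a$. Then $g_{n-a}*(t^{a-1}h)=t^{n-1}H(t)$, where

$$
H(t)=\frac1{\Gamma(n-a)}\int_0^1(1-x)^{n-a-1}x^{a-1}h(tx)\,dx
$$

is smooth. The Beta integral gives $H(0)=\Gamma(a)h(0)/(n-1)!$ and $H'(0)=\Gamma(a+1)h'(0)/n!$.

Set $r=(t^{n-1}H)^{(n)}$, so that $r(0)=n!\,H'(0)$. Taylor's formula with integral remainder reads $t^{n-1}H=\Gamma(a)h(0)\,g_n+g_n*r$. Cancelling $g_{n-a}$ gives equation (A.1). The formula for $r$ shows the smooth dependence on parameters. ∎

## B Reconstruction of a single channel

This appendix proves Result 1.

### B.1 Onset and minimum delay

Since $S$ and $p$ are non-negative, the support of $R$ starts at $t_R=t_0+\tau_0$. Binaries that merge by $t_R+\varepsilon$ were born in $[t_0,t_0+\varepsilon]$. By continuity of $\beta$,

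$$
\lim_{\varepsilon\to0^+}\frac{Q([0,t_R+\varepsilon])}{R([0,t_R+\varepsilon])}=\beta(t_0).\tag{B.1}
$$

As $\beta$ is injective, the data determine $t_0$, and then $\tau_0=t_R-t_0$.

We shift both origins to zero and set $L=T-t_0-\tau_0$. All four measures $S,p,\tilde S,\tilde p$ now have $0$ in their support. The function $\phi=|\beta-\beta(0)|$ increases strictly from zero. On $[0,L)$ we have

$$
R=p*S=\tilde p*\tilde S,\qquad \Phi=p*(\phi S)=\tilde p*(\phi\tilde S).
$$

### B.2 Eliminating the delay distribution

The next step is the cross-relation of multichannel blind deconvolution [24]. Uniqueness results with known modulations exist for discrete signals and random masks [25], whereas here there is a single monotone modulation in continuous time.

By commutativity of the convolution,

$$
\tilde p*\big[\tilde S*(\phi S)-S*(\phi\tilde S)\big]=R*(\phi S)-S*\Phi=0 .
$$

Cancelling $\tilde p$ gives

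$$
\tilde S*(\phi S)=S*(\phi\tilde S)\qquad\text{on }[0,L).\tag{B.2}
$$

It suffices to show that equation (B.2) forces $\tilde S=cS$ on $[0,L)$. Indeed, $c>0$ because $\tilde S\ne0$, and $S*(c\tilde p-p)=0$ then gives $\tilde p=p/c$ by cancellation.

### B.3 Power-law onset

Assume (i), with $\eta<L$, and let $\kappa=\phi'(0)>0$.

*The kernel.* Apply the lemma on $[0,\eta]$ to $h=s$ and to $h=\phi s$. With $c_0=\Gamma(a)s(0)>0$, we get

$$
S=g_a*(c_0\delta+r),\qquad \phi S=g_a*\psi,\qquad \psi(0)=a\kappa c_0,
$$

where $r$ and $\psi$ are smooth. Let $k$ be the smooth solution of $c_0k+r*k=\psi$. Then

$$
k*S=\phi S\ \text{ on }[0,\eta],\qquad k(0)=a\kappa.\tag{B.3}
$$

Inserting this in equation (B.2) and cancelling $S$ gives

$$
\phi\tilde S=k*\tilde S\qquad\text{on }[0,\eta).\tag{B.4}
$$

Standard Volterra theory does not apply to this equation, because $\phi(0)=0$.

*Uniqueness near the onset.* Let $M(t)=\tilde S([0,t])$, which is non-decreasing and positive for $t>0$. By Fubini's theorem, $k*\tilde S=k(0)M+k'*M$, a bounded function. Since $\phi>0$ on $(0,\eta)$, equation (B.4) shows that $M$ is locally absolutely continuous there, with

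$$
\phi M'=k(0)M+k'*M.
$$

Introduce the integrating factor

$$
E(t)=t^a\exp\int_0^t\left[\frac{k(0)}{\phi(x)}-\frac ax\right]dx.
$$

The integrand is bounded because $\phi(x)=\kappa x+O(x^2)$ and $k(0)=a\kappa$. Also $E'/E=k(0)/\phi>0$, so $E$ is increasing. The function $y=M/E$ satisfies

$$
y'(t)=\frac{1}{\phi(t)E(t)}\int_0^tk'(t-u)\,E(u)\,y(u)\,du.\tag{B.5}
$$

Let $C_0=\|k'\|_\infty\sup_{0<t\le\eta}t/\phi(t)$, which is finite. Since $Ey=M$ is positive and non-decreasing, equation (B.5) gives $|y'/y|\le C_0$. Hence $y$ is bounded and has a finite positive limit $y(0)$. In particular $M(0^+)=0$, so $\tilde S$ has no atom at the origin.

Let $(\mathcal Ky)(t)$ be the integral from $0$ to $t$ of the right side of equation (B.5). Because $E$ is increasing, every bounded $y$ satisfies

$$
|(\mathcal Ky)(t)|\le C_0\int_0^t\sup_{[0,x]}|y|\,dx.
$$

By induction, $\|\mathcal K^n\|\le(C_0\eta)^n/n!$. The equation $y=y(0)+\mathcal Ky$ therefore has a unique bounded solution, and

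$$
M(t)=y(0)\,E(t)\sum_{n=0}^\infty(\mathcal K^n1)(t).\tag{B.6}
$$

By equation (B.3), $S$ also solves equation (B.4). Thus $\tilde S=cS$ on $[0,\eta)$.

*Continuation.* The signed measure $g=\tilde S-cS$ satisfies $g*(\phi S)=S*(\phi g)$ on $[0,L)$. Suppose that $g=0$ on $[0,t_1)$, with $\eta\le t_1<L$, and set $t_2=\min(t_1+\eta,L)$.

On $[0,t_2)$, the convolution $g*(\phi S)$ involves $\phi S$ only on $[0,\eta)$, where it equals $k*S$. Hence $S*(k*g-\phi g)=0$ on $[0,t_2)$, and cancellation gives $\phi g=k*g$ there. On $[t_1,t_2)$ we have $\phi\ge\phi(t_1)>0$. So $g$ has a bounded density, with

$$
|g(t)|\le\frac{\|k\|_\infty}{\phi(t_1)}\int_{t_1}^t|g(u)|\,du.
$$

Gronwall's inequality gives $g=0$ on $[0,t_2)$. Finitely many such steps cover $[0,L)$, which proves case (i).

*The inversion.* Convolving equation (B.3) with $p$ gives $R*k=\Phi$, and by cancellation this equation has no other integrable solution. The data therefore fix $k$ and $a=k(0)/\kappa$. When $s$ and $\beta$ are smooth on all of $[0,L]$, the same argument applies with $\eta=L$ and justifies equation (3.2).

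### B.4 Piecewise monotone ratio

Assume (ii), and let $\rho=\tilde S/S$. Pairing the points $u$ and $t-u$ in equation (B.2) gives, for almost every $t<L$,

$$
\int_0^{t/2}S(u)S(t-u)\big[\phi(t-u)-\phi(u)\big]\big[\rho(t-u)-\rho(u)\big]\,du=0.\tag{B.7}
$$

All factors except the last are strictly positive for $0<u<t/2$.

Let $\rho$ be monotone on $(0,\eta)$, with $\eta<L$. For $t<\eta$ the last factor does not change sign, so it vanishes almost everywhere. Thus $\rho$ equals a constant $c$ almost everywhere on $(0,\eta/2)$.

Let $t_1\le L$ be the largest time such that $\rho=c$ almost everywhere on $(0,t_1)$, and suppose $t_1<L$. By piecewise monotonicity, $\rho-c$ does not change sign on $(t_1,t_1+\eta')$ for some positive $\eta'<\min(t_1,L-t_1)$. For $t$ in this interval we have $t/2<t_1$, so the last factor in equation (B.7) equals $\rho(t-u)-c$ and does not change sign. It follows that $\rho=c$ almost everywhere on $(t_1,t)$, contradicting the definition of $t_1$. Hence $t_1=L$. ∎

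## C Response of the bias to the delay

### C.1 Ordering

We prove Result 2 for decreasing $\beta$. The other case follows by changing the sign of $\beta$.

*Fixed formation rate.* Let $\langle\cdot\rangle_1$ be the average over the delays of binaries merging at $t$ in model 1. Model 2 reweights this distribution by $p_2/p_1$, so

$$
B_2(t)-B_1(t)=\frac{{\rm Cov}_1\big(\beta(t-\tau),\,p_2(\tau)/p_1(\tau)\big)}{\langle p_2/p_1\rangle_1}.\tag{C.1}
$$

Both arguments of the covariance increase strictly with $\tau$, and $\tau$ has a density. The covariance is therefore positive.

*Fixed merger rate.* We first show that $p_2=p_1*q$ for a positive measure $q$. This is a continuous version of the Kaluza–Jurkat sign criterion for quotients of power series [26]; see also Ref. [27] on log-convex Volterra kernels.

Set $f_i(x)=p_i(\tau_0+x)$ and $q_0=f_2(0)/f_1(0)>0$. Let $q_1$ be the continuous solution of

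$$
f_1(0)\,q_1+f_1'*q_1=f_2'-q_0f_1'.\tag{C.2}
$$

Integration gives $f_2=q_0f_1+f_1*q_1$. That is, $p_2=p_1*q$ with $q=q_0\delta+q_1$.

Let $\sigma=f_1'/f_1$, which is non-decreasing by log-convexity. Subtracting $\sigma(x)$ times the integrated identity from equation (C.2), we find

$$
f_1(0)\,q_1(x)=f_1(x)\left(\frac{f_2}{f_1}\right)'\!(x)+\int_0^x\big[\sigma(x)-\sigma(x-y)\big]f_1(x-y)\,q_1(y)\,dy.\tag{C.3}
$$

The source is positive and the kernel is non-negative, so the Neumann series gives $q_1>0$.

Equality of the merger rates reads $p_1*S_1=p_1*q*S_2$. By cancellation, $S_1=q*S_2$ on $[0,T-\tau_0)$. Therefore $Q_2-Q_1=p_1*G$, where

$$
G(u)=\big[q*(\beta S_2)-\beta\,(q*S_2)\big](u)=\int_0^uq_1(u-v)\big[\beta(v)-\beta(u)\big]S_2(v)\,dv.\tag{C.4}
$$

This is positive for all $u>t_0$. Hence $Q_2>Q_1$ for $t>t_0+\tau_0$, and division by the common rate gives $B_2>B_1$. ∎

The relation $S_1=q*S_2$ has a further consequence. If a merger rate admits a non-negative formation history for one exponent $\alpha\le0$, it does so for every smaller exponent. This explains the one-sided constraints on $\alpha$ found in Ref. [5].

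### C.2 Sum rule

We now prove Result 3. Averaging over the binaries that merge at $t$,

$$
B(t)-\bar\beta(t)=\big\langle\beta(u,\lambda)-\bar\beta(u)\big\rangle+\big\langle\bar\beta(u)-\bar\beta(t)\big\rangle.
$$

The first term lies in $[-\epsilon,\epsilon]$, and the second in $[\kappa_-\bar\tau,\kappa_+\bar\tau]$. This gives equation (3.5).

Next, equation (2.3) implies

$$
\begin{aligned}
N(t)&=\int d\lambda\int_0^tdu\,S(u,\lambda)\,F(t-u|u,\lambda),\\
R(t)\bar\tau(t)&=\int d\lambda\int_0^tdu\,S(u,\lambda)\,(t-u)\,p(t-u|u,\lambda).
\end{aligned}\tag{C.5}
$$

The second integrand is the first one multiplied by $\tau p/F=\partial\ln F/\partial\ln\tau$, and $p=0$ almost everywhere on the set where $F=0$. The weight $SF$ counts the mergers of each cohort before $t$. Dividing the two lines gives equation (3.6).

For (a), if $p/\tau^\alpha$ is non-decreasing, then

$$
F(\tau)\le\frac{p(\tau)}{\tau^{\alpha}}\int_0^\tau\tau'^{\,\alpha}\,d\tau'=\frac{\tau p(\tau)}{\alpha+1}.
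$$

These cohorts have logarithmic slope at least $\alpha+1$, and all others have non-negative slope. Thus $\Lambda\ge(\alpha+1)x$.

For (b), direct integration gives $\tau p(\tau)=(\alpha+1)F(\tau)+\tau_0p(\tau_0)$ for $\tau\ge\tau_0$. Let $N_f$ be the comoving density of binaries born before $t-\tau_0$. Then

$$
\Lambda(t)=\alpha+1+\tau_0\,p(\tau_0)\,\frac{N_f}{N(t)}.\tag{C.6}
$$

Since $F$ is non-decreasing, the first line of equation (C.5) gives $N(t)\le F(t)N_f$ and $N(t')\ge F(t'-t)N_f$. Using $\tau_0p(\tau_0)/F(\tau)=e(\tau)$, we obtain equation (3.7). ∎

## D Separation of formation channels

This appendix proves Result 4.

### D.1 Two channels

Set $\nu_c=g_{a_c}*\mu_c$, which is integrable. At fixed $t$, apply the lemma on $[0,t]$ to $x\mapsto h_c(x,t-x)$ and to $x\mapsto(h_c\beta_c)(x,t-x)$. Substituting in equation (3.10) gives, for almost every $t$,

$$
\begin{aligned}
R_c(t)&=m_c(t)\,\nu_c(t)+\int_0^tr_c(t,x)\,\nu_c(t-x)\,dx,\\
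Q_c(t)&=m_c(t)\,\beta_c(0,t)\,\nu_c(t)+\int_0^t\hat r_c(t,x)\,\nu_c(t-x)\,dx.
\end{aligned}\tag{D.1}
$$

Here $m_c(t)=\Gamma(a_c)h_c(0,t)>0$, and $r_c$ and $\hat r_c$ are smooth on $0\le x\le t\le T$.

Summing over the channels, with $\boldsymbol\nu=(\nu_1,\nu_2)^{\sf T}$ and $\mathbf d=(R,Q)^{\sf T}$, we obtain

$$
\mathbf d(t)=\mathsf A(t)\boldsymbol\nu(t)+\int_0^t\mathsf K(t,t')\boldsymbol\nu(t')\,dt',\qquad
\mathsf A=\begin{pmatrix}m_1&m_2\\m_1\beta_1(0,t)&m_2\beta_2(0,t)\end{pmatrix},\tag{D.2}
$$

with $\mathsf K$ smooth. The determinant $m_1m_2[\beta_2(0,t)-\beta_1(0,t)]$ is continuous and never vanishes on $[0,T]$. Thus equation (D.2) is a Volterra system of the second kind, with $\|\mathsf A^{-1}\|\le C_1$ and $\|\mathsf K\|\le C_2$ for some constants $C_1,C_2$.

For the difference of two solutions, the function $n(t)=\int_0^t|\Delta\boldsymbol\nu|\,dt'$ obeys $n'\le C_1|\Delta\mathbf d|+C_1C_2\,n$. Therefore

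$$
\int_0^t|\Delta\boldsymbol\nu|\,dt'\le C_1e^{C_1C_2t}\int_0^t|\Delta\mathbf d|\,dt'.\tag{D.3}
$$

Equal data give equal $\nu_c$, and hence equal $\mu_c$ after cancelling $g_{a_c}$. The first line of equation (D.1) also gives

$$
\int_0^t|\Delta R_c|\,dt'\le\big(\|m_c\|_\infty+T\|r_c\|_\infty\big)\int_0^t|\Delta\nu_c|\,dt'.
$$

Together with equation (D.3), this proves equation (3.11).

### D.2 Three channels

Choose any smooth, non-zero $\Delta\mu_3\ge0$ with compact support in $(\tau_*,T)$. By equation (D.1), it produces a change $(\Delta R_3,\Delta Q_3)$ that is smooth and vanishes on $[0,\tau_*]$. Moreover $\Delta R_3\not\equiv0$, because $h_3\ge0$ and $h_3(0,\tau)>0$.

Solve equation (D.2) with source $-(\Delta R_3,\Delta Q_3)^{\sf T}$. The solution $\Delta\boldsymbol\nu$ is smooth and vanishes on $[0,\tau_*]$. For $c=1,2$ and an integer $n>a_c$, define

$$
\Delta\mu_c=g_{n-a_c}*\Delta\nu_c^{(n)}.
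$$

This function is bounded, vanishes on $[0,\tau_*]$, and satisfies $g_{a_c}*\Delta\mu_c=\Delta\nu_c$.

The triples $\mu_c+\theta\,\Delta\mu_c$ therefore give the same $R$ and $Q$ for every $\theta$. They are non-negative for all sufficiently small $\theta>0$, because $\mu_1$ and $\mu_2$ are bounded below on $[\tau_*,T]$. Their third-channel rates $R_3+\theta\,\Delta R_3$ are all different. ∎
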